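\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Orth}{\mathrm O}
\newcommand{\tO}{\widetilde{\mathrm O}^+}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\divisor}{\operatorname{div}}

\begin{document}

\title[Free algebras and simplicial Weyl chambers]{Free algebras of orthogonal modular forms and simplicial Weyl chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
H. Wang proved that, among the groups lying between the discriminant kernel and the integral orthogonal group of an even lattice $2U\oplus L(-1)$, only 26 can have a free algebra of modular forms. We give a short proof which uses neither Borcherds products nor Jacobi forms. The leading Fourier term of the Jacobian of free generators forces the simple roots at a zero-dimensional cusp to form a basis of $U\oplus L(-1)$. It follows that $L$ is the lattice of an irreducible root system and has covering radius at most $\sqrt2$. This inequality leaves the 26 cases.
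\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be an even lattice of signature $(2,n)$ with $n\geq 3$. We write $\Orth^+(M)$ for the group of isometries of $M$ preserving the associated symmetric domain of type IV, and $\tO(M)$ for the discriminant kernel, which consists of the elements acting trivially on $M^\vee/M$. The modular forms for a finite index subgroup $\Gamma<\Orth^+(M)$ make up a finitely generated graded algebra $M_*(\Gamma)$. As in the invariant theory of finite groups, one would like to know when this algebra is free.

The oldest example is Igusa's ring of Siegel modular forms of genus 2 and even weight \cite{Igu62}. Later examples include those of Vinberg \cite{Vin10}, Hashimoto--Ueda \cite{HU14} and Wang--Williams \cite{WW20}. In the opposite direction, Vinberg and Shvartsman \cite{VS17} showed that freeness requires $n\leq 10$, and Li and Wang \cite{LW26} recently showed that it occurs for only finitely many groups up to conjugation. When $M$ splits two hyperbolic planes and $\Gamma$ contains $\tO(M)$, the complete list was found by Wang \cite[Theorems 1.2 and 4.4]{Wan21}. The purpose of this paper is to give a simpler proof of his theorem.

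For a reduced irreducible root system $R$, let $W(R)$ be its Weyl group and let $L_R$ be its root lattice, scaled so that the shortest roots have norm $2$. Let $\Gamma_R$ be the group generated by $\tO(2U\oplus L_R(-1))$ and $W(R)$.

\begin{theorem}[Theorem \ref{th:classification}]\label{mth1}
Let $L\neq 0$ be an even positive definite lattice, $M=2U\oplus L(-1)$, and $\tO(M)<\Gamma<\Orth^+(M)$. If $M_*(\Gamma)$ is free, then $L=L_R$ and $\Gamma=\Gamma_R$, where $R$ is one of the $26$ root systems
\begin{equation}\label{eq:list}
\begin{gathered}
A_r\ (1\leq r\leq 7),\quad B_r\ (2\leq r\leq 4),\quad C_r\ (3\leq r\leq 8),\quad D_r\ (4\leq r\leq 8),\\
E_6,\quad E_7,\quad E_8,\quad F_4,\quad G_2.
\end{gathered}
\end{equation}
\end{theorem}

Wang starts from the Jacobian $J$ of free generators, which was introduced by Aoki and Ibukiyama \cite{AI05} and whose divisor is the sum of the mirrors of $\Gamma$ (see \cite{Vin13, Wan21}). He identifies $J$ with a Borcherds product by Bruinier's converse theorem \cite{Bru14}, extracts a root system from the input Jacobi form, and then examines thirteen cases. The bound on the rank and some of these cases depend on the classification of 2-reflective modular forms \cite{Wan18, Wan19}. Others depend on the dimensions of spaces of forms of low weight.

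We keep his starting point and none of the later steps. We look only at the leading term $q^\rho$ of the Fourier expansion of $J$ in a Weyl chamber. Since the zeros of $J$ are simple, $(\rho,\alpha)=1$ for each simple root $\alpha$. Since $J$ is a Jacobian, $\rho$ is a sum of dominant vectors which span the whole space. Together these two facts give the following result, for which one hyperbolic plane is enough.

\begin{theorem}[Theorem \ref{th:basis}]\label{mth2}
Let $M=U\oplus K$ and $\tO(M)<\Gamma<\Orth^+(M)$. If $M_*(\Gamma)$ is free, then $\Gamma\cap\Orth(K)$ is generated by reflections and its simple roots form a $\ZZ$-basis of $K$.
\end{theorem}

In particular the Weyl chamber is a hyperbolic simplex of finite volume. When $K=U\oplus L(-1)$, we view this simplex from a vertex at infinity and find that $(L,\Gamma)=(L_R,\Gamma_R)$ for an irreducible $R$, and that the covering radius of $L$ is at most $\sqrt2$. All the bounds in \eqref{eq:list} come from this one inequality. From the theory of modular forms we quote only the Baily--Borel theorem and the Koecher principle. We also use Eichler's criterion and basic facts about reflection groups.

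Several ideas are taken from earlier work. In substance, Theorem \ref{mth2} is a case of the necessity part of the criterion of Vinberg and Shvartsman \cite{VS17}: an arithmetic quotient of the future tube is smooth at infinity exactly when the group is generated by reflections and the Weyl chamber is simplicial. We do not use their criterion, and we prove Theorem \ref{mth2} directly from the Jacobian. Reading a Weyl vector off a reflective modular form is an idea of Borcherds \cite{Bor98} and Gritsenko--Nikulin \cite{GN98}. The series in Lemma \ref{lem:monomials} imitate the orbit sums of fundamental weights used by Bourbaki \cite[Ch.~VI, \S 3]{Bou68} and Looijenga \cite{Loo80}. The role of covering radius $\sqrt2$ for reflection groups of $U\oplus L(-1)$ goes back to Conway \cite{Con83}, and a related condition appears in \cite{GN18}.

\begin{remark}
Conversely, $M_*(\Gamma_R)$ is free for each $R$ in \eqref{eq:list}. This is proved in \cite{HU14} for $E_8$ and in \cite{WW20} for the other root systems. As in \cite{Wan21}, it is not part of the classification theorem, and we neither use it nor reprove it.
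\end{remark}

In \S\ref{sec:prelim} we fix notation and state the standard facts that we need. Theorem \ref{mth2} is proved in \S\ref{sec:condition}, and Theorem \ref{mth1} is deduced from it in \S\ref{sec:classification}.

\section{Orthogonal modular forms and reflections}\label{sec:prelim}
Throughout the paper $M=U\oplus K$, where $K$ is an even lattice of signature $(1,n-1)$ with $n\geq 3$, and $\tO(M)<\Gamma<\Orth^+(M)$. The plane $U$ has a basis of isotropic vectors $e_1,f_1$ with $(e_1,f_1)=1$.

\subsection{Modular forms and their Fourier expansions}
Let $\cL$ be a connected component of
$$
\{\mathcal Z\in M\otimes\CC : (\mathcal Z,\mathcal Z)=0,\ (\mathcal Z,\overline{\mathcal Z})>0\}.
$$
It is a complex manifold of dimension $n+1$ on which $\Gamma$ acts properly discontinuously. A modular form of weight $k$ is a $\Gamma$-invariant holomorphic function on $\cL$ which is homogeneous of degree $-k$. By the theorem of Baily and Borel \cite{BB66}, $\cL/\Gamma$ is a Zariski open subset of the maximal spectrum of $M_*(\Gamma)$. Thus $M_*(\Gamma)$ has dimension $n+1$ and separates the $\Gamma$-orbits in $\cL$.

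Put $\pr(Z)=f_1+Z-\frac12(Z,Z)e_1$. For one of the two components $\cC$ of $\{y\in K\otimes\RR:(y,y)>0\}$, the map $(s,Z)\mapsto s^{-1}\pr(Z)$ identifies $\CC^*\times\cH$ with $\cL$, where $\cH=K\otimes\RR+i\cC$. A form of weight $k$ then becomes $s^kF(Z)$, and we identify it with $F$. For $a\in K$, the translation $Z\mapsto Z+a$ is induced by an Eichler transvection in $\tO(M)$, which fixes $e_1$ and sends $f_1$ to $\pr(a)$. By the Koecher principle, $F$ therefore has an absolutely convergent expansion
$$
F(Z)=\sum_{\lambda\in K^\vee\cap\overline{\cC}}c(\lambda)q^\lambda,\qquad q^\lambda=e^{2\pi i(\lambda,Z)}.
$$
The \emph{exponents} of a series are the $\lambda$ with $c(\lambda)\neq0$. For $y\in\cC$, only finitely many $\lambda\in K^\vee\cap\overline{\cC}$ have $(\lambda,y)$ below a given bound. Note also that the sum of two linearly independent vectors of $\overline{\cC}$ lies in $\cC$.

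Let $G=\Gamma\cap\Orth(K)$ be the subgroup of $\Gamma$ fixing $e_1$ and $f_1$. It preserves $\cC$ and has finite index in $\Orth(K)$. We have $F(gZ)=F(Z)$, that is $c(g\lambda)=c(\lambda)$, for all $g\in G$.

\subsection{Roots}
For $v\in M$ with $(v,v)<0$ we set $v^\vee=-2v/(v,v)$, which is a positive multiple of $v$. The reflection in the mirror $v^\perp$ is
$$
\sigma_v(x)=x+(x,v)v^\vee=x+(x,v^\vee)v.
$$
We call $v$ a \emph{root} if it is primitive in $M$ and $\sigma_v\in\Gamma$. For primitive $v$, we have $\sigma_v\in\Orth^+(M)$ if and only if $v^\vee\in M^\vee$, and then $v^\vee$ has order $-(v,v)/2$ in $M^\vee/M$. Hence all roots satisfy
\begin{equation}\label{eq:bound}
-(v,v)\leq N:=2\,|M^\vee/M|.
\end{equation}

\begin{lemma}\label{lem:roots}
Let $M=(\ZZ e+\ZZ f)\oplus M'$, where $e,f$ are isotropic and $(e,f)=1$. The roots orthogonal to $e$ are exactly the vectors
$$
v=\alpha+\tfrac m2(\alpha,\alpha)e,\qquad \text{$\alpha\in M'$ a root},\quad m\in\ZZ.
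$$
They satisfy $v^\vee=\alpha^\vee-me$ and $\sigma_v\in\tO(M)\sigma_\alpha$.
\end{lemma}

\begin{proof}
Let $v=\alpha+ae$ with $\alpha\in M'$ of negative norm, and put $m=2a/(\alpha,\alpha)$, so that $v^\vee=\alpha^\vee-me$. If $v$ is a root, then $m=-(v^\vee,f)$ is an integer. So assume $m\in\ZZ$. Since $M'$ is even, an integer dividing $\alpha$ also divides $a$. Hence $v$ is primitive if and only if $\alpha$ is. Clearly $v^\vee\in M^\vee$ if and only if $\alpha^\vee\in M^\vee$. In that case $\sigma_v$ and $\sigma_\alpha$ act in the same way on $M^\vee/M$, because $\sigma_v(x)-\sigma_\alpha(x)=-m(x,\alpha)e\in M$ for $x\in (M')^\vee$. As $\Gamma$ contains $\tO(M)$, it contains both reflections or neither.
\end{proof}

\subsection{Weyl chambers}
Let $W<G$ be generated by the reflections in the roots lying in $K$. Their mirrors form a locally finite family in $\cC$ and cut it into open \emph{chambers}, which are permuted by $G$. Fix a chamber $P$. A root $\alpha\in K$ is \emph{positive} if $(\alpha,y)>0$ for $y\in P$, and \emph{simple} if moreover $\alpha^\perp$ is a wall of $P$. If $\Pi$ denotes the set of simple roots, then
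$$
P=\{y\in\cC:(y,\alpha)>0\text{ for all }\alpha\in\Pi\}.
$$
We call $x\in K\otimes\RR$ \emph{dominant} if $(x,\alpha)\geq0$ for all $\alpha\in\Pi$. The following facts are standard (see \cite{Vin85}).
\begin{itemize}
\item[(W1)] $W$ is transitive on the chambers, and it is a Coxeter group with generators $\sigma_\alpha$, $\alpha\in\Pi$.
\item[(W2)] If $\sigma_{\beta_1}\cdots\sigma_{\beta_m}$ is a reduced word, then each root $\sigma_{\beta_1}\cdots\sigma_{\beta_{i-1}}(\beta_i)$ is positive.
\item[(W3)] If $W=G$ and $\Pi$ is finite, then every dominant vector lies in $\overline{\cC}$.
\end{itemize}
The last one holds because the arithmetic group $G$ has finite covolume in the hyperbolic space $\cC/\RR_{>0}$ \cite{BH62}. If some dominant vector were outside $\overline{\cC}$, then by convexity the fundamental polyhedron $P/\RR_{>0}$ would contain a half-space.

\subsection{The Jacobian determinant}
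Let $F_i=\sum c_i(\lambda)q^\lambda$, $0\leq i\leq n$, be modular forms of weights $k_i$. Choose a basis $\varepsilon_1,\dots,\varepsilon_n$ of $K$ and define derivations by $\partial_jq^\lambda=(\lambda,\varepsilon_j)q^\lambda$. In the coordinates $(s,Z)$, the Jacobian of the map $\Phi=(F_0,\dots,F_n):\cL\to\CC^{n+1}$ is a nowhere vanishing function times
$$
J=\det\bigl(k_iF_i,\ \partial_1F_i,\ \dots,\ \partial_nF_i\bigr)_{0\leq i\leq n}.
$$
The chain rule gives $J(gZ)=\pm J(Z)$ for $g\in G$, so $G$ permutes the exponents of $J$. Expanding each row, we get
\begin{equation}\label{eq:J}
J=\sum_{\lambda_0,\dots,\lambda_n}d(\lambda_0,\dots,\lambda_n)\,c_0(\lambda_0)\cdots c_n(\lambda_n)\,q^{\lambda_0+\dots+\lambda_n},
\end{equation}
where $d(\lambda_0,\dots,\lambda_n)=\det\bigl(k_i,(\lambda_i,\varepsilon_1),\dots,(\lambda_i,\varepsilon_n)\bigr)_{0\leq i\leq n}$. This determinant vanishes unless the $\lambda_i$ span $K\otimes\QQ$. In particular, all exponents of $J$ lie in $\cC$.

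\section{A necessary condition for freeness}\label{sec:condition}
In this section we assume that $M_*(\Gamma)$ is free and take $F_0,\dots,F_n$ to be its generators. The fibres of $\Phi$ are then the $\Gamma$-orbits. Our aim is the following theorem.

\begin{theorem}\label{th:basis}
If $M_*(\Gamma)$ is free, then $G=W$, every dominant vector lies in $\overline{\cC}$, and $\Pi$ is a $\ZZ$-basis of $K$.
\end{theorem}

The first assertion of the next lemma is due to Vinberg \cite[Proposition 6]{Vin13} and Wang \cite[Theorem 3.5]{Wan21}. We include the argument.

\begin{lemma}\label{lem:divisor}
The divisor of $J$ is the sum of the mirrors of the roots, each taken once. On the part of $\cH$ where $(\im Z,\im Z)>N$, it equals $\sum_\alpha\divisor(1-q^{\alpha^\vee})$, with $\alpha$ running over the positive roots in $K$.
\end{lemma}

\begin{proof}
If $\gamma\in\Gamma$ is neither the identity nor a reflection, then $\ker(\gamma-1)$ has dimension at most $n$. A subspace of $M\otimes\CC$ of dimension $n\geq3$ is not totally isotropic, so the fixed set of $\gamma$ has codimension at least two in $\cL$. Away from these fixed sets, the stabilizer of a point is trivial or equal to $\{1,\sigma_v\}$ for a root $v$. In the first case $\Phi$ is injective near the point. In the second case, choose local coordinates $x_0,\dots,x_n$ in which $\sigma_v$ only changes the sign of $x_0$. Then $\Phi$ is an injective holomorphic function of $(x_0^2,x_1,\dots,x_n)$. An injective holomorphic map between manifolds of equal dimension has nowhere vanishing Jacobian. So $J$ is a unit in the first case and $x_0$ times a unit in the second.

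Now suppose that $\pr(Z)$ lies on the mirror of a root $v=ae_1+x+bf_1$, where $x\in K$, and put $Y=\im Z$. Then $(bZ-x,bZ-x)=(v,v)$. If $b\neq0$, the real part $\xi$ of $bZ-x$ is therefore orthogonal to $Y$, so that $(\xi,\xi)\leq 0$ and
$$
(Y,Y)\leq b^2(Y,Y)=(\xi,\xi)-(v,v)\leq N.
$$
By Lemma \ref{lem:roots}, the mirrors with $b=0$ are the hyperplanes $(\alpha^\vee,Z)=m$, where $\alpha\in K$ is a positive root and $m\in\ZZ$. For fixed $\alpha$, their sum is the divisor of $1-q^{\alpha^\vee}$.
\end{proof}

\begin{lemma}\label{lem:Weyl}
\leavevmode
\begin{enumerate}
\item There is an exponent $\rho$ of $J$ such that $(\rho,y)<(\lambda,y)$ for all other exponents $\lambda$ of $J$ and all $y\in P$. It lies in $P$ and satisfies $(\rho,\alpha)=1$ for all $\alpha\in\Pi$.
\item The set $\Pi$ is finite, $G=W$, and every dominant vector lies in $\overline{\cC}$.
\end{enumerate}
\end{lemma}

\begin{proof}
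(1) For $y\in\cC$, let $h(y)$ be the minimum of $(\lambda,y)$ over the exponents of $J$, and let $J_y$ be the finite sum of the terms of $J$ attaining it. Then
\begin{equation}\label{eq:limit}
J_y(Z)=\lim_{t\to+\infty}e^{2\pi t\,h(y)}J(Z+ity),
\end{equation}
uniformly on compact subsets of $K\otimes\CC$. If $y'$ is close to $y$, then $(\lambda,y')\geq\frac12(\lambda,y)$ on $\overline{\cC}$, so only finitely many exponents compete for the minimum. Hence, for $y'$ close enough to $y$, each term of $J_{y'}$ is a term of $J_y$.

Suppose either that $y\in P$, or that $y\in\overline P\cap\cC$ lies on the mirror of a simple root $\alpha$ and on no other mirror. Put $\theta=1$ in the first case and $\theta=1-q^{\alpha^\vee}$ in the second. On any given ball, $Z\mapsto J(Z+ity)$ has the same divisor as $\theta$ once $t$ is large, by Lemma \ref{lem:divisor} and the local finiteness of the mirrors in $\cC$. After division by $\theta$, the convergence in \eqref{eq:limit} remains locally uniform by the maximum principle. Hurwitz's theorem now shows that the rational function $J_y/\theta$ has no zeros or poles on the torus $(K\otimes\CC)/K$. It is therefore a monomial:
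$$
J_y=c_y\,q^{\rho(y)}\,\theta,\qquad c_y\in\CC^*.
$$
By the first paragraph, $\rho(y)$ is locally constant on $P$, so it has a constant value $\rho$ there. For $y$ on the wall $\alpha^\perp$, the exponents of $J_y$ are $\rho(y)$ and $\rho(y)+\alpha^\vee$. Taking $y'\in P$ close to $y$ and using $(\alpha^\vee,y')>0$, we get $\rho(y)=\rho$. The reflection $\sigma_\alpha$ fixes $y$, so it permutes these two exponents. Since it negates their difference, it exchanges them. Thus $\sigma_\alpha(\rho)=\rho+\alpha^\vee$, which means that $(\rho,\alpha)=1$. Finally $\rho\in\cC$ by \eqref{eq:J}, and so $\rho\in P$.

(2) As $\rho^\perp$ is negative definite in $K\otimes\RR$, only finitely many $\alpha\in K$ satisfy both $(\rho,\alpha)=1$ and \eqref{eq:bound}. Hence $\Pi$ is finite. Let $g\in G$ preserve $P$. By the description of $\rho$ in (1), $g$ fixes $\rho$, and hence the point $\pr(it\rho)$ for every $t>0$. For large $t$ we have $J(it\rho)\neq0$ by Lemma \ref{lem:divisor}, so $\Phi$ is injective near this point. Since $\Phi\circ g=\Phi$, we get $g=1$. Now (W1) gives $G=W$, and (W3) gives the last assertion.
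\end{proof}

By \eqref{eq:J}, $\rho$ is a sum of exponents of the $F_i$. We would like the summands to be dominant. To achieve this, we replace the monomials $q^\lambda$ by $W$-invariant series which multiply in the same way.

Call the integer $(\lambda,\rho)$ the \emph{height} of $\lambda\in K^\vee$. For $\alpha\in\Pi$, the vector $\sigma_\alpha(\lambda)$ has smaller height than $\lambda$ whenever $(\lambda,\alpha)<0$. Consequently,
\begin{equation}\label{eq:least}
\text{a vector of least height in a $W$-stable subset of $K^\vee$ is dominant.}
\end{equation}
Let $S$ be the monoid of all $\lambda\in K^\vee$ with $(\lambda,y)\geq0$ for every $y\in P$. It contains $K^\vee\cap\overline{\cC}$, and it contains $\alpha^\vee$ for every positive root $\alpha$. Since $P$ is a neighbourhood of $\rho$, it has finitely many elements of each height, and only $0$ has height zero. So the formal sums $\sum_{\lambda\in S}c(\lambda)q^\lambda$ form a ring $\CC[[S]]$, in which every series with constant term $1$ is a unit. For $w\in W$, the substitution $q^\lambda\mapsto q^{w\lambda}$ is a ring isomorphism $\CC[[S]]\to\CC[[wS]]$, again denoted by $w$. A series is \emph{invariant} if all these substitutions leave it unchanged.

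\begin{lemma}\label{lem:monomials}
There are series $u_\alpha\in\CC[[S]]$, $\alpha\in\Pi$, with constant term $1$, such that
$$
X^\lambda:=q^\lambda\prod_{\alpha\in\Pi}u_\alpha^{(\lambda,\alpha)}
$$
is invariant for every dominant $\lambda\in K^\vee$. Every invariant series in $\CC[[S]]$ is a possibly infinite linear combination of these $X^\lambda$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\Pi$. For $\beta\in\Pi$ put $\tau_\beta(x)=\sigma_\beta(x)+\delta_{\alpha\beta}\beta^\vee$, where $\delta$ is the Kronecker symbol. This is the reflection of $K\otimes\RR$ in the affine hyperplane $(x,\beta)=-\delta_{\alpha\beta}$. Distinct simple roots $\beta,\beta'$ are not proportional, so $\tau_\beta$ and $\tau_{\beta'}$ have a common fixed point. Moving the origin to this point turns them into $\sigma_\beta$ and $\sigma_{\beta'}$. The $\tau_\beta$ therefore satisfy the Coxeter relations, and by (W1) they define an affine action $(w,x)\mapsto w*x$ of $W$. If $w=\sigma_{\beta_1}\cdots\sigma_{\beta_m}$ is a reduced word, then
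$$
w*0=\sum_{i:\ \beta_i=\alpha}\sigma_{\beta_1}\cdots\sigma_{\beta_{i-1}}(\beta_i^\vee),
$$
which lies in $S$ by (W2). Define $u_\alpha=\sum_{\mu}q^\mu$, where $\mu$ runs once over the orbit $W*0$. Since $\tau_\beta$ permutes this orbit, we have $\sigma_\beta(u_\alpha)=q^{-\delta_{\alpha\beta}\beta^\vee}u_\alpha$. On the other hand $\sigma_\beta(q^\lambda)=q^{(\lambda,\beta)\beta^\vee}q^\lambda$. The extra factors cancel in $X^\lambda$, which is thus invariant.

By \eqref{eq:least}, the exponents of least height of a non-zero invariant series are dominant. Since $X^\lambda$ is $q^\lambda$ plus terms of greater height, we can remove these exponents by subtracting a linear combination of the $X^\lambda$. The second assertion follows by repeating this step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:basis}]
In view of Lemma \ref{lem:Weyl}, it remains to show that $\Pi$ is a basis. By Lemma \ref{lem:monomials} we can write $F_i=\sum a_i(\lambda)X^\lambda$, the sum being over dominant $\lambda\in K^\vee$. We have $X^\lambda X^\mu=X^{\lambda+\mu}$ and
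$$
\partial_jX^\lambda=X^\lambda\Bigl((\lambda,\varepsilon_j)+\sum_{\alpha\in\Pi}(\lambda,\alpha)\frac{\partial_ju_\alpha}{u_\alpha}\Bigr).
$$
The bracket is linear in $\lambda$, and $\partial_ju_\alpha$ has no constant term. Hence
$$
\bigl(kX^\lambda,\partial_1X^\lambda,\dots,\partial_nX^\lambda\bigr)=X^\lambda\cdot\bigl(k,(\lambda,\varepsilon_1),\dots,(\lambda,\varepsilon_n)\bigr)\,T,
$$
where $T$ is a matrix over $\CC[[S]]$, independent of $k$ and $\lambda$, whose constant term is the identity. Expanding the rows of $J$ as in \eqref{eq:J} gives
$$
\frac{J}{\det T}=\sum_{\lambda_0,\dots,\lambda_n\ \text{dominant}}d(\lambda_0,\dots,\lambda_n)\,a_0(\lambda_0)\cdots a_n(\lambda_n)\,X^{\lambda_0+\dots+\lambda_n}=:\sum_\mu b(\mu)X^\mu.
$$
On the left, the part of least height is a non-zero multiple of $q^\rho$, by Lemma \ref{lem:Weyl} with $y=\rho$. On the right, it is the part of least height of $\sum b(\mu)q^\mu$. So $b(\rho)\neq0$, and therefore
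$$
\rho=\lambda_0+\dots+\lambda_n
$$
for some dominant vectors $\lambda_i\in K^\vee$ which span $K\otimes\QQ$.

Consider the injective homomorphism
$$
\iota:K\to\ZZ^{n+1},\qquad x\mapsto\bigl((\lambda_0,x),\dots,(\lambda_n,x)\bigr).
$$
For $\alpha\in\Pi$, the coordinates of $\iota(\alpha)$ are non-negative integers with sum $(\rho,\alpha)=1$. Thus $\iota$ sends the simple roots to distinct standard basis vectors. It follows that $\Pi$ is linearly independent, and that a rational combination of $\Pi$ lying in $K$ has integral coefficients. Finally, if $x$ is orthogonal to $\Pi$, then both $x$ and $-x$ are dominant and so lie in $\overline{\cC}$, whence $x=0$. Thus $\Pi$ spans $K\otimes\QQ$ and is a $\ZZ$-basis of $K$.
\end{proof}

\section{Classification of the free algebras}\label{sec:classification}
We now take $K=(\ZZ e+\ZZ f)\oplus L(-1)$, where $e,f$ are isotropic, $(e,f)=1$, and $L$ is even and positive definite of rank $r=n-2\geq1$. We regard $L\otimes\RR$ as a subspace of $K\otimes\RR$ and write $|x|^2=-(x,x)$ for its Euclidean norm. We will use the following case of Eichler's criterion \cite[Proposition 3.3]{GHS09}: when $M$ splits two hyperbolic planes, $\tO(M)$ is transitive on the isotropic vectors $v\in M$ with $(v,M)=\ZZ$.

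\begin{theorem}\label{th:classification}
Suppose that $M_*(\Gamma)$ is free, and let $R$ be the set of roots lying in $L(-1)$.
\begin{enumerate}
\item $R$ is a reduced irreducible root system and $L=L_R$.
\item $\Gamma=\Gamma_R$.
\item Every point of $L\otimes\RR$ is at distance at most $\sqrt2$ from $L$.
\item $R$ is one of the $26$ root systems in \eqref{eq:list}.
\end{enumerate}
\end{theorem}

\begin{proof}
Changing the signs of $e$ and $f$ if necessary, we have $e\in\overline{\cC}$. By \eqref{eq:least} the orbit $We$ contains a dominant vector, so we may choose $P$ such that $e$ is dominant. By Theorem \ref{th:basis}, $\Pi$ is a basis of $K$ and the dual basis of $K^\vee$ lies in $\overline{\cC}$. The vector $e$ is a non-negative integral combination of the dual basis. Being isotropic and primitive in $K^\vee$, it must be one of its members. Thus
$$
\Pi=\{\beta,\alpha_0,\dots,\alpha_r\},
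$$
where $(\beta,e)=1$ and $\alpha_0,\dots,\alpha_r$ is a basis of $K\cap e^\perp=\ZZ e\oplus L(-1)$. Since $(\beta^\vee,e)=-2/(\beta,\beta)$ is an integer, we have $(\beta,\beta)=-2$. By Lemma \ref{lem:roots},
\begin{equation}\label{eq:alpha}
\alpha_j=\ell_j-\tfrac12m_j|\ell_j|^2e,\qquad \ell_j\in R,\quad m_j\in\ZZ.
\end{equation}

(1) As the vectors \eqref{eq:alpha} generate $\ZZ e\oplus L(-1)$, the $\ell_j$ generate $L$ and the integers $\frac12|\ell_j|^2$ have no common factor. The set $R$ is finite by \eqref{eq:bound}, consists of primitive vectors $\ell$ with $\ell^\vee\in L^\vee$, and is stable under its own reflections. So it is a reduced root system of rank $r$ with root lattice $L$.

The hyperplanes $(x,\ell^\vee)=m$, with $\ell\in R$ and $m\in\ZZ$, cut $L\otimes\RR$ into alcoves. The affine Weyl group $L\rtimes W(R)$ permutes the alcoves transitively, and each alcove is a product of simplices, one for each irreducible component of $R$ (see \cite[Ch.~VI, \S 2]{Bou68}, applied to the dual of $R$). Put
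$$
y(x,t)=f+x+te,\qquad \Delta=\{x\in L\otimes\RR:(f+x,\alpha_j)>0\text{ for }0\leq j\leq r\}.
$$
The set $\Delta$ is non-empty, because every point of $P$ is a positive multiple of some $y(x,t)$. It is an intersection of $r+1$ open half-spaces bounded by hyperplanes of the above family. For $x\in\Delta$ and large $t$ we have $y(x,t)\in P$, so $y(x,t)$ is orthogonal to no root in $K$. By Lemma \ref{lem:roots} this gives
$$
(x,\ell^\vee)-m=(y(x,t),\ell^\vee-me)\neq0\qquad(\ell\in R,\ m\in\ZZ).
$$
Hence $\Delta$ is an alcove. It has at most $r+1$ walls, so $R$ is irreducible. The norm of each root in $R$ is then a multiple of the norm of a shortest root. Since the $\frac12|\ell_j|^2$ have no common factor, the shortest roots have norm $2$. Thus $L=L_R$.

(2) Clearly $\Gamma_R<\Gamma$. Let $\gamma\in\Gamma$. By Eichler's criterion, after multiplying $\gamma$ by an element of $\tO(M)$ we may assume that $\gamma e_1=e_1$. Then $\gamma f_1=\pr(a)$ for some $a\in K$, and after multiplying by a transvection we also have $\gamma f_1=f_1$. Hence $\Gamma=\tO(M)G$. The group $G=W$ is generated by $\sigma_\beta$ and the $\sigma_{\alpha_j}$. Here $\sigma_\beta\in\tO(M)$ because $(\beta,\beta)=-2$, and $\sigma_{\alpha_j}\in\tO(M)\sigma_{\ell_j}$ by Lemma \ref{lem:roots}. So $\Gamma=\Gamma_R$.

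(3) Write $\beta=f+\ell+ce$ with $\ell\in L$ and $c\in\ZZ$. Given $x\in\overline\Delta$, choose $t$ such that $y=y(x,t)$ is orthogonal to $\beta$. Then $y$ is dominant, so $(y,y)\geq0$ by Theorem \ref{th:basis}, and
$$
|x-\ell|^2=-(y-\beta,y-\beta)=2-(y,y)\leq2.
$$
This proves (3), since the images of $\overline\Delta$ under $L\rtimes W(R)$ cover $L\otimes\RR$.

(4) All five exceptional root systems are in \eqref{eq:list}, so we only have to bound the rank in the classical series. We do this using (3).
\begin{itemize}
\item[(a)] For $R=B_r$ we have $L=rA_1$. Half the sum of the orthogonal basis has squared distance $r/2$ from $L$. Hence $r\leq4$.
\item[(b)] For $R=C_r$ or $D_r$ we have $L=D_r\subset\ZZ^r$. The point $(\frac12,\dots,\frac12)$ has squared distance $r/4$ from $L$. Hence $r\leq8$.
\item[(c)] For $R=A_r$ with $r\geq4$ we have $L=\{z\in\ZZ^{r+1}:\sum z_i=0\}$. Let $p$ be the orthogonal projection of $(1,1,1,1,0,\dots,0)$ to $L\otimes\RR$. For $z\in L$,
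$$
|p-z|^2-|p|^2=\sum_{i\leq4}(z_i^2-z_i)+\sum_{i>4}(z_i^2+z_i)\geq0.
$$
So $p$ has squared distance $|p|^2=4-\frac{16}{r+1}$ from $L$. Hence $r\leq7$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
The explicit table of pairs $(L,\Gamma)$ in \cite[Theorem 4.4]{Wan21} is recovered as follows. If $R$ is of type $A$, $D$ or $E$, then $W(R)$ acts trivially on $L_R^\vee/L_R$, so $\Gamma_R=\tO(M)$. For $A_1$, $E_7$ and $E_8$ this group equals $\Orth^+(M)$. For $B_r$, $C_r$ with $r\neq4$, $G_2$ and $F_4$ in \eqref{eq:list}, the lattices are $rA_1$, $D_r$ (with $D_3=A_3$), $A_2$ and $D_4$. In these cases $W(R)$ induces all automorphisms of the discriminant form, so $\Gamma_R=\Orth^+(M)$. For $C_4$ the lattice is $D_4$, and $\Gamma_R$ is generated by $\tO(M)$ and the sign change of one coordinate.
\end{remark}

\begin{thebibliography}{GHS09}

\bibitem[AI05]{AI05} H. Aoki, T. Ibukiyama, \textit{Simple graded rings of Siegel modular forms, differential operators and Borcherds products.} Internat. J. Math. \textbf{16} (2005), 249--279.

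\bibitem[BB66]{BB66} W. L. Baily, A. Borel, \textit{Compactification of arithmetic quotients of bounded symmetric domains.} Ann. of Math. (2) \textbf{84} (1966), 442--528.

\bibitem[BH62]{BH62} A. Borel, Harish-Chandra, \textit{Arithmetic subgroups of algebraic groups.} Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem[Bor98]{Bor98} R. E. Borcherds, \textit{Automorphic forms with singularities on Grassmannians.} Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[Bou68]{Bou68} N. Bourbaki, \textit{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6.} Hermann, Paris, 1968.

\bibitem[Bru14]{Bru14} J. H. Bruinier, \textit{On the converse theorem for Borcherds products.} J. Algebra \textbf{397} (2014), 315--342.

\bibitem[Con83]{Con83} J. H. Conway, \textit{The automorphism group of the 26-dimensional even unimodular Lorentzian lattice.} J. Algebra \textbf{80} (1983), 159--163.

\bibitem[GHS09]{GHS09} V. Gritsenko, K. Hulek, G. K. Sankaran, \textit{Abelianisation of orthogonal groups and the fundamental group of modular varieties.} J. Algebra \textbf{322} (2009), 463--478.

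\bibitem[GN98]{GN98} V. Gritsenko, V. V. Nikulin, \textit{Automorphic forms and Lorentzian Kac--Moody algebras. I.} Internat. J. Math. \textbf{9} (1998), 153--199.

\bibitem[GN18]{GN18} V. Gritsenko, V. V. Nikulin, \textit{Lorentzian Kac--Moody algebras with Weyl groups of $2$-reflections.} Proc. Lond. Math. Soc. (3) \textbf{116} (2018), 485--533.

\bibitem[HU14]{HU14} K. Hashimoto, K. Ueda, \textit{The ring of modular forms for the even unimodular lattice of signature $(2,10)$.} arXiv:1406.0332.

\bibitem[Igu62]{Igu62} J. Igusa, \textit{On Siegel modular forms of genus two.} Amer. J. Math. \textbf{84} (1962), 175--200.

\bibitem[Loo80]{Loo80} E. Looijenga, \textit{Invariant theory for generalized root systems.} Invent. Math. \textbf{61} (1980), 1--32.

\bibitem[LW26]{LW26} J. Li, H. Wang, \textit{Finiteness of strongly reflective modular forms.} arXiv:2611.16819.

\bibitem[Vin85]{Vin85} E. B. Vinberg, \textit{Hyperbolic reflection groups.} Russian Math. Surveys \textbf{40}:1 (1985), 31--75.

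\bibitem[Vin10]{Vin10} E. B. Vinberg, \textit{Some free algebras of automorphic forms on symmetric domains of type IV.} Transform. Groups \textbf{15} (2010), 701--741.

\bibitem[Vin13]{Vin13} E. B. Vinberg, \textit{On the algebra of Siegel modular forms of genus 2.} Trans. Moscow Math. Soc. \textbf{74} (2013), 1--13.

\bibitem[VS17]{VS17} E. B. Vinberg, O. V. Shvartsman, \textit{A criterion of smoothness at infinity for an arithmetic quotient of the future tube.} Funct. Anal. Appl. \textbf{51} (2017), 32--47.

\bibitem[Wan18]{Wan18} H. Wang, \textit{Reflective modular forms: a Jacobi forms approach.} Int. Math. Res. Not. IMRN (2021), no. 3, 2081--2107.

\bibitem[Wan19]{Wan19} H. Wang, \textit{The classification of $2$-reflective modular forms.} arXiv:1906.10459.

\bibitem[Wan21]{Wan21} H. Wang, \textit{The classification of free algebras of orthogonal modular forms.} Compos. Math. \textbf{157} (2021), 2026--2045; arXiv:2006.02291.

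\bibitem[WW20]{WW20} H. Wang, B. Williams, \textit{On some free algebras of orthogonal modular forms.} Adv. Math. \textbf{373} (2020), 107332.

\end{thebibliography}

\end{document}
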